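\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Large prime factors of harmonic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The harmonic numbers are the partial sums of the harmonic series. Their denominators are composed of small primes, but little is known about the primes that make up their numerators. We prove that the largest prime factor of the numerator of the $n$-th harmonic number is not $O(n)$. More precisely, it exceeds $n(\log n)^{1/3}/(\log\log n)^2$ for all $n$ in a set of lower density at least $1/4$. We also prove that at least $x/(\log x)^{2/3+o(1)}$ of the first $x$ numerators are multiplicatively independent. Both results hold for harmonic numbers of every order. The proofs use two successive expansions in powers of a prime to turn a multiplicative relation among harmonic numbers into a system of linear equations.
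\end{abstract}
\maketitle

\section{Introduction}
The harmonic numbers are the rational numbers
\[
1+\frac12+\frac13+\ldots+\frac1n,\qquad n\geq1.
\]
In lowest terms the first eight are
\[
1,\quad \frac32,\quad \frac{11}{6},\quad \frac{25}{12},\quad \frac{137}{60},\quad \frac{49}{20},\quad \frac{363}{140},\quad \frac{761}{280}.
\]
The $n$-th denominator divides $\lcm(1,\ldots,n)$ and is divisible by every prime in $(n/2,n]$, so its largest prime factor is the largest prime up to $n$.

The numerators are harder to understand. Wolstenholme proved in 1862 that the $(p-1)$-st numerator is a multiple of $p^2$ for each prime $p\geq5$, which accounts for the entries $25$ and $49$ above. The numerators grow exponentially, however, and congruences of this kind explain only a very small part of them.

\subsection{Harmonic numbers modulo primes}
We will work with sums of any order.

\begin{definition}
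Fix a positive integer $k$. The $n$-th \emph{harmonic number of order $k$} is
\[
H_n:=\sum_{j=1}^n\frac{1}{j^k}=\frac{u_n}{d_n},
\]
where $u_n$ and $d_n$ are coprime positive integers. For a prime $p$ we put
\[
J_p:=\{n\geq1: p\mid u_n\}.
\]
\end{definition}

Take $k=1$ for the moment. Eswarathasan and Levine \cite{EL91} showed that $J_p$ contains $p-1$, $p^2-p$ and $p^2-1$ when $p\geq5$, and they called $p$ \emph{harmonic} if there are no other elements. They conjectured that $J_p$ is always finite and that there are infinitely many harmonic primes. Boyd \cite{Boy94} supported both conjectures with a probabilistic model and with computations, which have been extended by Carofiglio, Cherubini, and Gambini \cite{CCG25}.

\subsection{Large prime factors}
These works fix $p$ and let $n$ vary. One can also ask how large the primes dividing $u_n$ must be. Write $P(u)$ for the largest prime factor of a positive integer $u$, with $P(1)=1$. For $k=1$, Wolstenholme's theorem gives $P(u_n)\geq n+1$ infinitely often.

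\begin{ques}\label{quesP}
Is $P(u_n)/n$ unbounded?
\end{ques}

Equivalently, are there primes $p$ for which the least element of $J_p$ is an arbitrarily small fraction of $p$? This is the analogue for harmonic numbers of the problem on $P(n!+1)/n$ studied by Erd\H{o}s and Stewart \cite{ES76}.

\subsection{Multiplicative rank}
Rational numbers built from a limited supply of primes generate a group of small rank. This suggests the following measure of size.

\begin{definition}
For a finite set $S$ of positive integers, $\rk(S)$ denotes the rank of the subgroup of $\Q^\times$ generated by the numbers $H_n$ with $n\in S$.
\end{definition}

If $P(u_n)\leq Cn$ for all $n$, with $C\geq1$, then $\rk(\{1,\ldots,x\})\leq\pi(Cx)$, where $\pi$ is the prime counting function. So a positive answer to the next question gives a positive answer to Question \ref{quesP}.

\begin{ques}\label{quesrk}
Does $\rk(\{1,\ldots,x\})/\pi(x)$ tend to infinity?
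\end{ques}

\subsection{Results}
We answer both questions in the affirmative, for every order $k$. Our main result, Theorem \ref{thmP}, is that
\begin{equation}\label{eqmain}
P(u_n)>\frac{n(\log n)^{1/3}}{(\log\log n)^2}
\end{equation}
for all $n$ in a set of lower density at least $1/4$. Theorem \ref{thmrank} says that $u_1,\ldots,u_x$ generate a group of rank
\[
\gg\frac{x}{(\log x)^{2/3}(\log\log x)^{4/3}},
\]
and so have at least this many distinct prime factors between them. Corollary \ref{corJ} deduces that $J_p$ has an element below $p/(\log p)^{1/3-\varepsilon}$ for infinitely many primes $p$. We obtain no bound valid for every $n$, and we do not resolve the conjectures of Eswarathasan and Levine.

In Sec.\ \ref{secrel} we study multiplicative relations with small exponents among nearby harmonic numbers. We show that such a relation forces about $K$ power sums to vanish, where $K$ is a parameter tending to infinity, and that these give about $K$ congruences modulo $p^K$ for each prime $p$ in the range of the relation.

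In Sec.\ \ref{secmat} we expand these congruences in powers of $p$. For harmonic numbers whose indices closely follow $p$, each congruence splits into $K$ exact equations, and we prove that the resulting $K^2$ equations are mostly independent. The passage from $K$ conditions to $K^2$ is what takes the rank beyond $\pi(x)$.

In Sec.\ \ref{secrank} we combine the two steps into a lower bound for $\rk(S)$. In Sec.\ \ref{secprime} we apply this bound to the numerators.

\subsection{Related work}
For fixed $p$ and $k=1$, Sanna \cite{San16} proved that $J_p$ has density zero, with a power saving. Wu and Chen \cite{WC17} sharpened this to
\[
\#\big(J_p\cap[1,x]\big)\leq 3x^{2/3+1/(25\log p)}.
\]
Such bounds do not control the power of $p$ dividing $u_n$, which is the main difficulty in Question \ref{quesP}. We know of no earlier result on Question \ref{quesP} beyond what follows from the classical congruences.

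For shifted factorials, Erd\H{o}s and Stewart \cite{ES76} proved $\limsup P(n!+1)/n>2$. The constant was raised to $5/2$ by Luca and Shparlinski \cite{LS05}, to $11/2$ by Stewart \cite{Ste04}, and to $1+9\log2$ by Lai \cite{Lai21}. The last three papers estimate the total power of each prime dividing a product of terms. Our argument needs only the trivial bound for these powers.

Murty, S\'eguin, and Stewart \cite{MSS17} showed that the first $x$ terms of a non-degenerate binary recurrence sequence have $\gg x$ distinct prime factors. The harmonic numbers satisfy a binary recurrence with polynomial coefficients. For such sequences Luca \cite{Luc08} obtained a lower bound of order $\log x$, counting the primes in numerators and denominators together.

\section{Short relations and power sums}\label{secrel}
Throughout, $k$ is fixed and implied constants may depend on it. We write $v_p$ for the $p$-adic valuation, and for rational $r$ the congruence $r\equiv0\bmod p^j$ means $v_p(r)\geq j$. We use the convention $0^0=1$. From $H_n\leq n$ and the classical inequality $\lcm(1,\ldots,n)\leq4^n$ we get
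\begin{equation}\label{eqsize}
u_n,\,d_n\leq 8^{kn},\qquad |v_p(H_n)|\leq 3kn\quad\text{for all primes }p.
\end{equation}

The letter $X$ denotes a sufficiently large integer, and we set
\begin{equation}\label{eqparam}
K:=\left\lfloor\frac{1}{3k}\left(\frac{\log X}{\log\log X}\right)^{1/3}\right\rfloor,\qquad
m:=\left\lfloor\frac{X}{100K\log K}\right\rfloor.
\end{equation}
Thus $K\to\infty$ and $m=o(X)$ as $X\to\infty$.

\subsection{Short relations}
\begin{definition}
Let $S$ be a set of integers in $[X,3X]$. A \emph{short relation} on $S$ is a non-zero integer vector $(e_n)_{n\in S}$ such that
\[
\prod_{n\in S}H_n^{e_n}=1,\qquad \sum_{n\in S}e_n=0,\qquad |e_n|\leq X^{1/2}\quad\text{for all }n.
\]
\end{definition}

Sets of small rank carry short relations. This is a standard use of the box principle; see \cite{LP83} for general results on small multiplicative relations.

\begin{lemma}\label{lembox}
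If there is no short relation on $S\subset[X,3X]$, then
\[
\#S\leq 6\big(\rk(S)+1\big).
\]
\end{lemma}
\begin{proof}
Put $r=\rk(S)$. The $H_n$ with $n\in S$ generate a free abelian group $\Gamma$ of rank $r$, because they are positive. Hence there are primes $q_1,\ldots,q_r$ for which $(v_{q_1},\ldots,v_{q_r})$ is injective on $\Gamma$. To each integer vector $(e_n)_{n\in S}$ with $0\leq e_n\leq X^{1/2}$ we attach the tuple
\[
\Big(\sum_n e_n,\ \sum_n e_nv_{q_1}(H_n),\ \ldots,\ \sum_n e_nv_{q_r}(H_n)\Big).
\]
By \eqref{eqsize} each entry is an integer of absolute value at most $27kX^{5/2}$, so there are at most $X^{3(r+1)}$ tuples. There are at least $X^{\#S/2}$ vectors. Distinct vectors have distinct tuples, since otherwise their difference would be a short relation. Therefore $\#S/2\leq3(r+1)$.
\end{proof}

\subsection{Vanishing of power sums}
Our first expansion takes place at primes slightly smaller than the indices in a relation. At these primes all the harmonic numbers involved have the same polar part.

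\begin{proposition}\label{proppower}
Let $N$ be an integer in $[X,2X]$, and let $(e_n)$ be a short relation on $\{N,\ldots,N+m\}$. Then
\[
\sum_{n=N}^{N+m}e_nF(H_n)=0
\]
for every polynomial $F$ with rational coefficients of degree at most $4K$.
\end{proposition}
\begin{proof}
First we bound $D:=\lcm(N+1,\ldots,N+m)$. For $1\leq j\leq m$ we have
\[
\frac{1}{N+j}\binom{N+m}{m}=\binom{N+j-1}{j-1}\binom{N+m}{m-j}\int_0^1 z^{j-1}(1-z)^{m-j}\,dz,
\]
and the denominator of the integral divides $\lcm(1,\ldots,m)$. It follows that $D$ divides $\lcm(1,\ldots,m)\binom{N+m}{m}$. Using $N+m\leq3X$ and \eqref{eqparam}, we find
\begin{equation}\label{eqD}
\log D\leq m\log\frac{12eX}{m}\leq\frac{X}{50K}.
\end{equation}

Put $r_n=H_n-H_N$ and $\sigma_i=\sum_n e_nr_n^i$. Then $0\leq r_n\leq1$, the number $D^kr_n$ is an integer, and $\sigma_0=0$. It is enough to prove that $\sigma_1,\ldots,\sigma_{4K}$ vanish. Suppose not, and let $j\leq4K$ be the least index with $\sigma_j\neq0$.

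Let $q$ be a prime in $(2N/3,N]$. Since $2q>N+m$, the only multiple of $q$ in $[1,N+m]$ is $q$ itself. So $v_q(H_N)=-k$ and $q\nmid D$. As $\sum e_n=0$, the relation can be written
\[
\prod_n\left(1+\frac{r_n}{H_N}\right)^{e_n}=1.
\]
We have $v_q(r_n/H_N)\geq k$, so we may take $q$-adic logarithms. This gives
\begin{equation}\label{eqlog}
\sum_{i\geq j}\frac{(-1)^{i-1}\sigma_i}{iH_N^i}=0\quad\text{in }\Q_q.
\end{equation}
The term of index $i$ has valuation at least $ki-v_q(i)$. For $j<i<q$ this is at least $k(j+1)$. For $i\geq q$ it is at least $ki/2$, which is again at least $k(j+1)$ because $q\geq 8K+2$. The term of index $j$ has valuation $v_q(\sigma_j)+kj$, so \eqref{eqlog} forces $v_q(\sigma_j)\geq k$.

Let $R$ be the product of the primes in $(2N/3,N]$. We have shown that $R^k$ divides the non-zero integer $D^{kj}\sigma_j$. The prime number theorem gives $\log R\geq X/4$, and trivially $|\sigma_j|\leq X^{3/2}$. With \eqref{eqD} we obtain
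\[
\frac{kX}{4}\leq 4kK\log D+\frac32\log X\leq\frac{2kX}{25}+\frac32\log X,
\]
which is false for large $X$.
\end{proof}

\subsection{Congruences for the tail of a relation}
A prime $p$ in the range of the relation divides the denominator of $H_n$ exactly when $n\geq p$. A suitable polynomial $F$ therefore separates these terms from the others.

\begin{proposition}\label{proptail}
Let $N$ and $(e_n)$ be as in Proposition \ref{proppower}. Let $p$ be a prime and $n_0$ an integer with $N<p\leq n_0\leq N+m$. Then
\[
\sum_{n=p}^{N+m}e_n(H_n-H_{n_0})^b\equiv0\mod p^K\qquad\text{for }0\leq b\leq K.
\]
\end{proposition}
\begin{proof}
Let $E(z)\in\Z[z]$ be the remainder of $1-(1-z^{2K})^K$ on division by the monic polynomial $z^{2K}(z-1)^K$. Then $\deg E<3K$, and in $\Z[z]$ we have
\[
E(z)\equiv0\mod z^{2K},\qquad E(z)\equiv1\mod(z-1)^K.
\]
We apply Proposition \ref{proppower} to $F(y)=(y-H_{n_0})^bE(p^ky)$.

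The only multiple of $p$ in $[1,N+m]$ is $p$ itself. If $n<p$, then $v_p(p^kH_n)\geq k$ and $v_p(H_n-H_{n_0})=-k$, so
\[
v_p\big(F(H_n)\big)\geq2kK-kb\geq K.
\]
If $n\geq p$, then $p^kH_n\equiv1\bmod p$ and $H_n-H_{n_0}$ is $p$-integral, so
\[
F(H_n)\equiv(H_n-H_{n_0})^b\mod p^K.
\]
Multiplying by $e_n$ and summing over $n$ gives the congruence.
\end{proof}

\section{A matrix of shifted harmonic sums}\label{secmat}
In this section we convert the congruences of Proposition \ref{proptail} into linear equations over $\Q$, and we estimate the rank of these equations.

\subsection{From congruences to equations}
\begin{definition}
For $t\geq0$ put
\[
G_t(x):=\sum_{j=1}^t\frac{1}{(x+j)^k},
\]
so that $G_0=0$ and $H_{n+t}-H_n=G_t(n)$. Define $g_{b,c,t}(x)\in\Q(x)$ by the expansion
\begin{equation}\label{eqg}
G_t(x+s)^b=\sum_{c\geq0}g_{b,c,t}(x)\,s^c.
\end{equation}
Let
\[
I:=\{(0,0)\}\cup\{(b,c):1\leq b\leq K,\ 0\leq c<K\}.
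\]
We write $\bM(x)$ for the square matrix of size $K^2+1$ with entries $g_{b,c,t}(x)$, the rows being indexed by $(b,c)\in I$ and the columns by $0\leq t\leq K^2$.
\end{definition}

Setting $s=p$ in \eqref{eqg} expands a shifted harmonic sum as a $p$-adically convergent series. Expansions of this type appear in the work of Boyd \cite{Boy94} and, for multiple harmonic sums, of Rosen \cite{Ros13}. In our situation the first $K$ coefficients have height much smaller than $p$, and so they can be treated one at a time.

\begin{proposition}\label{propcoef}
Let $p>X$ be a prime and $a$ an integer with $0\leq a\leq(\log X)^2$. Suppose $e=(e_0,\ldots,e_{K^2})$ is an integer vector with $|e_t|\leq X^{1/2}$ and
\begin{equation}\label{eqcong}
\sum_{t=0}^{K^2}e_t\,G_t(a+p)^b\equiv0\mod p^K\qquad\text{for }0\leq b\leq K.
\end{equation}
Then $\bM(a)e=0$.
\end{proposition}
\begin{proof}
Put $Q=(a+1)(a+2)\cdots(a+K^2)$. Then $p\nmid Q$ and $\log(2Q)\leq3K^2\log\log X$. For $t\leq K^2$, the binomial theorem shows that $G_t(a+s)$ lies in $Q^{-k}\Z[[s/Q]]$, and that its coefficients are bounded in absolute value by those of $K^2(1-s)^{-k}$. Hence
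\[
Q^{kb+c}g_{b,c,t}(a)\in\Z,\qquad |g_{b,c,t}(a)|\leq K^{2b}\,2^{kb+c}.
\]

Fix $b\leq K$ and put $\alpha_c=\sum_te_t\,g_{b,c,t}(a)$. These numbers are $p$-integral. For $c<K$ we have $kb+c\leq2kK$, so the integer $Q^{kb+c}\alpha_c$ has absolute value at most
\[
(K^2+1)\,K^{2K}X^{1/2}(2Q)^{2kK}.
\]
Here $(K^2+1)K^{2K}=X^{o(1)}$, and by \eqref{eqparam}
\[
2kK\log(2Q)\leq6kK^3\log\log X\leq\frac29\log X.
\]
Thus $|Q^{kb+c}\alpha_c|<X<p$. Consequently, for $c<K$, the number $\alpha_c$ is either zero or a $p$-adic unit.

The left side of \eqref{eqcong} equals the convergent $p$-adic series $\sum_{c\geq0}\alpha_cp^c$. If the first non-zero $\alpha_c$ had $c<K$, this series would have valuation exactly $c$, contrary to \eqref{eqcong}. So $\alpha_0=\ldots=\alpha_{K-1}=0$ for each $b\leq K$.
\end{proof}

\subsection{A linear independence lemma}
To show that $\bM(x)$ is non-singular we first allow infinitely many columns. The proof uses a minimal relation, as is usual in the theory of summation in difference fields \cite{Kar81}.

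\begin{lemma}\label{lemind}
Put $y_{b,c}(t)=g_{b,c,t}(0)$. If $\mu_{b,c}\in\Q(t)$ are rational functions such that
\begin{equation}\label{eqrel}
\sum_{(b,c)\in I}\mu_{b,c}(t)\,y_{b,c}(t)=0
\end{equation}
for all large integers $t$, then every $\mu_{b,c}$ is zero.
\end{lemma}
\begin{proof}
We have
\[
G_{t+1}(s)^b=\sum_{i=0}^b\binom bi(t+1+s)^{-k(b-i)}G_t(s)^i.
\]
So for $(b,c)\in I$ with $b\geq1$, the difference $y_{b,c}(t+1)-y_{b,c}(t)$ is a $\Q(t)$-linear combination of the $y_{b',c'}(t)$ with $(b',c')\in I$ and $b'<b$. In this combination the coefficient of $y_{b-1,0}(t)$ is $b\binom{-k}{c}(t+1)^{-k-c}$.

Order $I$ lexicographically. Suppose there is a non-trivial relation \eqref{eqrel}, and choose one whose largest index $(B,C)$ with non-zero coefficient is as small as possible. We may assume $\mu_{B,C}=1$. Since $y_{0,0}=1$, we have $B\geq1$.

Subtract the relation at $t$ from the relation at $t+1$, and express the result in terms of the $y_{b,c}(t)$ as above. The coefficient of $y_{B,c}(t)$ is $\mu_{B,c}(t+1)-\mu_{B,c}(t)$, which vanishes for $c\geq C$. By minimality, all coefficients of the new relation are zero. In particular each $\mu_{B,c}$ is periodic, hence constant. Writing $\mu=\mu_{B-1,0}$, the vanishing of the coefficient of $y_{B-1,0}(t)$ says that
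\[
\mu(t+1)-\mu(t)=-B\sum_{c=0}^C\mu_{B,c}\binom{-k}{c}\frac{1}{(t+1)^{k+c}}.
\]
The right side has a pole at $t=-1$ and no other pole. Hence $\mu$ has a pole at an integer. If $t_1\leq t_2$ are its least and greatest integer poles, then the left side has poles at both $t_1-1$ and $t_2$. This is a contradiction.
\end{proof}

\subsection{The rank of $\bM(a)$}
For an integer $a\geq0$, let $\delta(a)$ be the dimension of the kernel of $\bM(a)$.

\begin{proposition}\label{propdet}
The rational function $\det\bM(x)$ is non-zero, and
\[
\sum_{a\geq0}\delta(a)\leq2kK^5.
\]
\end{proposition}
\begin{proof}
We identify $\Q(x)^I$ with
\[
V=\Q(x)\oplus\big(\Q(x)[s]/(s^K)\big)^K.
\]
For $t\geq0$ let
\[
w_t=\big(1,\,G_t(x+s),\,\ldots,\,G_t(x+s)^K\big)\in V.
\]
The columns of $\bM(x)$ are $w_0,\ldots,w_{K^2}$. Define $\Phi:V\to V$ on $f=(f_0,\ldots,f_K)$ by
\[
(\Phi f)_b=\sum_{i=0}^b\binom bi(x+s+1)^{-k(b-i)}f_i(x+1,s).
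\]
This map is additive, and $\Phi(\mu(x)f)=\mu(x+1)\Phi(f)$ for $\mu\in\Q(x)$. The identity $G_{t+1}(x)=(x+1)^{-k}+G_t(x+1)$ shows that $\Phi w_t=w_{t+1}$.

Suppose $\det\bM(x)=0$. Then for some $t\leq K^2$ the vector $w_t$ lies in the $\Q(x)$-span $U$ of $w_0,\ldots,w_{t-1}$. It follows that $\Phi U\subset U$, so the proper subspace $U$ contains all of $w_0,w_1,w_2,\ldots$. Hence there are polynomials $\mu_{b,c}(x)$, not all zero and with no common factor, such that
\[
\sum_{(b,c)\in I}\mu_{b,c}(x)\,g_{b,c,t}(x)=0\qquad\text{for all }t\geq0.
\]
The $g_{b,c,t}$ are regular at $x=0$, and the $\mu_{b,c}$ do not all vanish there. Putting $x=0$ contradicts Lemma \ref{lemind}. This proves the first assertion.

Now let $Q(x)=(x+1)\cdots(x+K^2)$, and multiply row $(b,c)$ of $\bM(x)$ by $Q(x)^{kb+c}$. This does not change the kernel at any integer $a\geq0$. The row $(0,0)$ consists of ones. The entries of the other $K^2$ rows become polynomials. They have degree at most $K^2(kb+c)\leq2kK^3$, because $g_{b,c,t}(x)$ is bounded as $x\to\infty$. The new determinant is therefore a non-zero polynomial of degree at most $2kK^5$. It vanishes to order at least $\delta(a)$ at $x=a$, since after a constant invertible change of columns, $\delta(a)$ of the columns are divisible by $x-a$. The second assertion follows.
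\end{proof}

\section{The rank theorem}\label{secrank}
The results of Sec.\ \ref{secmat} apply to indices that closely follow a prime, so we give these indices a name.

\begin{definition}
For real $\lambda\geq1$, let $\cN_\lambda$ be the set of positive integers $n$ such that the interval $(n-\lambda\log n,\,n]$ contains a prime.
\end{definition}

In this section $\lambda$ is fixed, $X$ is large in terms of $k$ and $\lambda$, and
\[
A:=\lceil\lambda\log 2X\rceil.
\]
In particular $K^2\leq A$, $2A\leq(\log X)^2$, and $6A\leq m$.

\subsection{Sets with no short relation}
\begin{definition}
A set $\cQ$ of primes is \emph{well spaced} if any two of its elements differ by more than $3A$, and $\cQ\subset(N,N+m/2]$ for some integer $N\in[X,2X]$.
\end{definition}

For each integer $a\geq0$ we choose a set $T_a\subset\{0,\ldots,K^2\}$ indexing a maximal linearly independent set of columns of $\bM(a)$. It omits exactly $\delta(a)$ indices.

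\begin{proposition}\label{propfree}
If $\cQ$ is well spaced and $0\leq a<2A$, then there is no short relation on
\[
S(\cQ,a):=\{p+a+t:p\in\cQ,\ t\in T_a\}.
\]
\end{proposition}
\begin{proof}
The elements coming from a given $p\in\cQ$ lie in $[p,p+3A]$. These intervals are disjoint and contained in $(N,N+m]$. Suppose $(e_n)$ is a short relation on $S(\cQ,a)$, and extend it by zero to $\{N,\ldots,N+m\}$.

Let $p$ be the largest prime in $\cQ$ such that $e_{p+a+t}\neq0$ for some $t\in T_a$. Then every $n\geq p$ with $e_n\neq0$ has the form $p+a+t$ with $t\in T_a$. Proposition \ref{proptail} with $n_0=p+a$ gives
\[
\sum_{t\in T_a}e_{p+a+t}\,G_t(a+p)^b\equiv0\mod p^K\qquad\text{for }0\leq b\leq K.
\]
By Proposition \ref{propcoef}, the numbers $e_{p+a+t}$ are the coefficients of a non-trivial linear relation among the columns of $\bM(a)$ indexed by $T_a$. This contradicts the choice of $T_a$.
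\end{proof}

\subsection{Averaging over the shift}
Each set $S(\cQ,a)$ is thin, but as $\cQ$ and $a$ vary these sets cover most of $\cN_\lambda\cap(X,2X]$ about $K^2$ times. Put
\[
L(X):=(\log X)^{2/3}(\log\log X)^{4/3}.
\]

\begin{theorem}[Rank Theorem]\label{thmkey}
For every set $S\subset\cN_\lambda\cap(X,2X]$ we have
\[
\#S\ll \rk(S)\,L(X)+\frac{X}{\log\log X},
\]
where the implied constant depends only on $k$ and $\lambda$.
\end{theorem}
\begin{proof}
Put $r=\rk(S)$. For a well spaced set $\cQ$, let $S_\cQ$ be the set of elements of $S$ of the form $p+h$ with $p\in\cQ$ and $0\leq h<2A$. We first bound $\#S_\cQ$ by counting the triples $(p,a,t)$ with
\[
p\in\cQ,\qquad 0\leq a<2A,\qquad 0\leq t\leq K^2,\qquad p+a+t\in S.
\]

For fixed $a$, the triples with $t\in T_a$ correspond bijectively to the elements of $S\cap S(\cQ,a)$. This set has rank at most $r$, and it carries no short relation by Proposition \ref{propfree}. By Lemma \ref{lembox} it has at most $6(r+1)$ elements. There are at most $\delta(a)\#\cQ$ triples with $t\notin T_a$. Summing over $a$ and using Proposition \ref{propdet}, we see that the number of triples is at most
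\[
12A(r+1)+2kK^5\,\#\cQ.
\]
On the other hand, each element $p+h$ of $S_\cQ$ with $h\geq K^2$ gives the $K^2+1$ triples $(p,h-t,t)$, and at most $K^2\#\cQ$ elements have $h<K^2$. Therefore
\begin{equation}\label{eqSQ}
\#S_\cQ\leq\frac{12A(r+1)}{K^2}+3kK^3\,\#\cQ.
\end{equation}

Next we cover $S$ by sets of the form $S_\cQ$. For each $i\geq0$ such that $(X+iA,X+(i+1)A]$ contains a prime not exceeding $2X$, select the least prime in this interval. Let $\cP$ be the set of selected primes. If $n\in S$ and $n>X+A$, then $(n-A,n]$ contains a prime, and this prime lies in $(X,2X]$. So $n=p+h$ for some $p\in\cP$ and $0\leq h<2A$.

Split $\cP$ into four parts according to the class of $i$ modulo $4$. Two primes in the same part differ by more than $3A$. Then split each part further by cutting $(X,2X]$ into consecutive intervals of length $\lfloor m/2\rfloor$, the last possibly shorter. This partitions $\cP$ into $O(K\log K)$ well spaced sets. Summing \eqref{eqSQ} over them gives
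\[
\#S\ll A+(r+1)\frac{A\log K}{K}+K^3\pi(2X).
\]
By \eqref{eqparam} we have $A\log K/K\ll L(X)$ and $K^3\pi(2X)\ll X/\log\log X$. The theorem follows.
\end{proof}

\section{Prime factors of the numerators}\label{secprime}
In this section we deduce the results stated in the introduction.

\subsection{The density of $\cN_\lambda$}
We need one result from sieve theory. For odd $h$ put $\fS(h)=0$, and for even $h>0$ put
\[
\fS(h)=2\prod_{q>2}\left(1-\frac{1}{(q-1)^2}\right)\prod_{\substack{q\mid h\\q>2}}\frac{q-1}{q-2},
\]
where $q$ runs over primes. The bound of Bombieri and Davenport \cite{BD66}, in the form given in \cite{HR74} (Theorem 3.11), is
\begin{equation}\label{eqsieve}
\#\{p\leq x:p+h\text{ is prime}\}\leq\big(4+o(1)\big)\,\fS(h)\frac{x}{(\log x)^2}
\end{equation}
as $x\to\infty$, uniformly for even $h>0$. The function $\fS$ has mean value $1$. Indeed, the second product in its definition is the sum of $\prod_{q\mid d}(q-2)^{-1}$ over the odd squarefree divisors $d$ of $h$. Its mean over even $h$ is thus $\prod_{q>2}\big(1+\frac{1}{q(q-2)}\big)$, which is the reciprocal of the first product.

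The next lemma is a well-known consequence of \eqref{eqsieve}.

\begin{lemma}\label{lemdens}
The set $\cN_\lambda$ has lower density at least $\lambda/(1+4\lambda)$.
\end{lemma}
\begin{proof}
Let $B=\lfloor\lambda\log(x/\log x)\rfloor$, and let $w(n)$ be the number of primes $p\leq x$ with $0\leq n-p<B$. Then $\sum_nw(n)=B\pi(x)=(\lambda+o(1))x$. For odd $h$ there is at most one prime $p$ with $p+h$ prime, so \eqref{eqsieve} gives
\begin{align*}
\sum_nw(n)^2&\leq B\pi(x)+2\sum_{1\leq h<B}(B-h)\,\#\{p\leq x:p+h\text{ is prime}\}\\
&\leq\big(\lambda+4\lambda^2+o(1)\big)x.
\end{align*}
By the Cauchy--Schwarz inequality, $w(n)>0$ for at least $\big(\lambda/(1+4\lambda)-o(1)\big)x$ integers $n$. All but $o(x)$ of them lie in $[x/\log x,\,x]$, and those belong to $\cN_\lambda$.
\end{proof}

\subsection{The largest prime factor}
Our first application answers Question \ref{quesP}.

\begin{theorem}\label{thmP}
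For every order $k\geq1$, the set of $n$ satisfying
\[
P(u_n)>\frac{n(\log n)^{1/3}}{(\log\log n)^2}
\]
has lower density at least $1/4$. More precisely, for each $\lambda\geq1$ the elements of $\cN_\lambda$ for which this inequality fails form a set of density zero.
\end{theorem}
\begin{proof}
Let $S$ be the set of $n\in\cN_\lambda\cap(X,2X]$ for which the inequality fails, and put
\[
y=\frac{3X(\log X)^{1/3}}{(\log\log X)^2}.
\]
For large $X$ and $n\in S$, all prime factors of $u_n$ and of $d_n$ are at most $y$. Hence
\[
\rk(S)\leq\pi(y)\ll\frac{X}{(\log X)^{2/3}(\log\log X)^2},
\]
and Theorem \ref{thmkey} gives $\#S\ll X/(\log\log X)^{2/3}$. Letting $X$ run over the powers of $2$ proves the second assertion. By Lemma \ref{lemdens}, the inequality holds on a set of lower density at least $\lambda/(1+4\lambda)$ for every $\lambda$, and this tends to $1/4$ as $\lambda\to\infty$.
\end{proof}

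The constant $1/4$ comes only from \eqref{eqsieve}. Gallagher \cite{Gal76} showed that a uniform form of the Hardy--Littlewood prime tuple conjecture implies a Poisson law for primes in intervals of logarithmic length, under which $\cN_\lambda$ has density $1-e^{-\lambda}$. On that conjecture, Theorem \ref{thmP} gives \eqref{eqmain} on a set of density one.

\subsection{The number of prime factors}
Our second application answers Question \ref{quesrk}.

\begin{theorem}\label{thmrank}
For every order $k\geq1$ and all large integers $x$, the groups generated by $H_1,\ldots,H_x$ and by $u_1,\ldots,u_x$ both have rank
\[
\gg\frac{x}{(\log x)^{2/3}(\log\log x)^{4/3}}.
\]
The same lower bound holds for the number of distinct primes dividing $u_1u_2\cdots u_x$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemdens}, the set $\cN_1$ has at least $x/6$ elements up to $x$. Put $X_0=\lfloor x/8\rfloor$. At least $x/24-8$ of these elements lie in $(X_0,8X_0]$. So for one of $X=X_0,\,2X_0,\,4X_0$, the set $S=\cN_1\cap(X,2X]$ has $\gg x$ elements. Theorem \ref{thmkey} then gives $\rk(S)\gg x/L(x)$, which is the assertion about $H_1,\ldots,H_x$.

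These numbers lie in the group generated by $u_1,\ldots,u_x$ and the primes up to $x$. Since $\pi(x)=o(x/L(x))$, the numerators alone generate a group of rank $\gg x/L(x)$. This rank is at most the number of primes dividing their product.
\end{proof}

\subsection{Small elements of $J_p$}
Finally we return to the sets $J_p$. When $k=1$, the least element of $J_p$ is $p-1$ for every harmonic prime $p$, so the primes counted below are far from harmonic.

\begin{corollary}\label{corJ}
Let $k\geq1$ and $0<\varepsilon<1/3$. For large $z$, the number of primes $p\leq z$ such that $J_p$ contains an integer $n\leq p/(\log p)^{1/3-\varepsilon}$ is
\[
\gg\frac{\log z}{(\log\log z)^{2/3+\varepsilon}}.
\]
\end{corollary}
\begin{proof}
Take $x=\lfloor\log z/(k\log8)\rfloor$. By \eqref{eqsize}, every prime dividing $u_1\cdots u_x$ is at most $z$, and by Theorem \ref{thmrank} there are $\gg x/L(x)$ such primes. Put $y=x(\log x)^{1/3-\varepsilon/2}$. Since $\pi(y)=o(x/L(x))$, there are still $\gg x/L(x)$ of them exceeding $y$. For each of these primes $p$, the set $J_p$ contains an integer
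\[
n\leq x\leq\frac{y}{(\log y)^{1/3-\varepsilon}}\leq\frac{p}{(\log p)^{1/3-\varepsilon}}.
\]
It remains to note that $x/L(x)\gg\log z/(\log\log z)^{2/3+\varepsilon}$.
\end{proof}

\end{document}
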